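\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Time-uniform stability of sequential MCMC]{Sharp time-uniform stability of the sequential MCMC flow under local mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear flow of probability measures that describes sequential Markov chain Monte Carlo methods with infinitely many particles. The Markov dynamics is assumed to mix only inside each of $k$ modes, and may move between them in any way. Suppose that the local spectral gap is at least $\kappa$ times the oscillation of the selection potential, and let $w$ be the smallest \emph{initial} weight of a mode. We prove that the $\chi^2$-error is bounded uniformly in time if $\kappa\ge1/2$ and the initial error is less than $w/(1-w)$. Neither condition can be weakened. Small errors are amplified at most by a factor of order $w^{-1}\min\{\kappa/(2\kappa-1),k\}$. This order is attained, and the constant $\kappa/(2\kappa-1)$ is exact. Neither the time horizon nor the later weights of the modes enter the bounds.
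\end{abstract}

\subjclass[2020]{65C05, 60J27, 47H20, 47D08}
\keywords{Sequential Monte Carlo, multimodal distributions, Feynman--Kac flow, local Poincar\'e inequality, stability}

\maketitle

Sequential MCMC methods \cite{DMDJ} follow a path $(\mu_t)$ of probability measures with a population of particles. The particles make MCMC moves, and they are resampled to account for the change of the measure. Such methods are attractive for multimodal targets, because resampling can adjust the weights of the modes even if the Markov chain never crosses between them. The same mechanism can also amplify an error made at an earlier time, and one would like to know by how much.

Eberle and Marinelli \cite{EM} studied this question for the nonlinear flow obtained as the number of particles tends to infinity. Their key result, Theorem~8 in \cite{EM}, bounds the growth of the $\chi^2$-error under local Poincar\'e type inequalities. The resulting estimate holds as long as the error is small, and it requires an intensity of MCMC moves that increases linearly with the time horizon. It also contains a factor $G_t$, which accumulates the growth of whichever mode is growing fastest at each moment. This factor can be arbitrarily large even for three modes of equal initial weight.

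Later work has mostly concerned the particle system, with stability estimates for Feynman--Kac propagators as the main ingredient. The local results in \cite{EM2,EM3,Sch,MS} assume that the chain does not leave the modes. Paulin, Jasra and Thiery \cite{PJT} allow transitions, and their bound contains a product of growth constants analogous to $G_t$. The work closest to ours is that of Lee and Santana-Gijzen \cite{LS}. They allow arbitrary transitions, assume local logarithmic Sobolev inequalities, and obtain bounds in terms of the smallest weight of a mode along the \emph{whole} path. For double-well Langevin dynamics, spectral methods are used in \cite{HIS,AIJSW}.

In this article we determine when the nonlinear flow is stable uniformly in time under local mixing. We find the exact threshold for the intensity of the MCMC moves, including the endpoint, the exact radius of the $\chi^2$-ball of stable initial conditions, and the optimal amplification factor for small errors. The weights of the modes enter only through their initial values. In both examples of \cite{EM}, the term that depends on the time horizon can be deleted from the condition on the intensity. We do not treat systems of finitely many particles.

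Several tools come from earlier work. Combining a Poincar\'e inequality with conservation of mass for the backward equation is an idea from \cite{EM2}, and the variation between the modes is bounded through the smallest weight as in \cite{LS}. We apply both to measures rescaled so that no mode loses mass; increasing reference measures are also used in \cite{Mou}. The normalizing constant is controlled by a logarithmic test function, in the manner of Moser \cite{Mo}. The extremal example uses an averaging protocol from \cite{COK}.

\section{Setup}

\subsection{The nonlinear flow}

Let $\mu_0$ be a probability measure with full support on a finite set $S$, and let
\[
\mu_t(x)=\frac1{Z_t}\exp\Big(-\int_0^tU_s(x)\,ds\Big)\mu_0(x),\qquad t\ge0,
\]
where $U_t(x)$ is continuous in $t$ and $Z_t$ normalizes. Exponential families correspond to $U_t\equiv H$. We write $\E_t$ and $\var_t$ for the mean and variance under $\mu_t$, and $\osc f=\max f-\min f$. Put
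\[
H_t:=U_t-\E_t[U_t]=-\partial_t\log\mu_t .
\]
Let $\LL_t$ be Markov generators in detailed balance with $\mu_t$, and let $M_t\ge0$ be the intensity of the MCMC moves. Both are continuous in $t$. The Dirichlet forms are
\[
\EE_t(f,g)=-\E_t[f\LL_tg]=\frac12\sum_{x,y}(f(y)-f(x))(g(y)-g(x))\LL_t(x,y)\mu_t(x),
\]
and $\EE_t(f)=\EE_t(f,f)$. The flow started from a probability measure $\nu_0$ solves
\begin{equation}\label{eq:flow}
\partial_t\nu_t=M_t\nu_t\LL_t-H_t\nu_t+\nu_t(H_t)\nu_t .
\end{equation}
One solution is $\mu_t$. For any other, we set $g_t=\nu_t/\mu_t$ and consider the error
\[
\eps_t:=\E_t[(g_t-1)^2].
\]
The solution of \eqref{eq:flow} is the normalization of the solution $\gamma_t$ of $\partial_t\gamma_t=M_t\gamma_t\LL_t-H_t\gamma_t$, $\gamma_0=\nu_0$. By detailed balance, $u_t:=\gamma_t/\mu_t$ satisfies
\begin{equation}\label{eq:heat}
\partial_tu_t=M_t\LL_tu_t,\qquad u_0=g_0 .
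\end{equation}
Consequently
\begin{equation}\label{eq:ratio}
\eps_t=\frac{\var_t(u_t)}{\E_t[u_t]^2},\qquad
\frac{\eps_t}{1+\eps_t}=\min_{c\in\R}\E_t[(cu_t-1)^2].
\end{equation}
The mean $\E_t[u_t]$ is not conserved, and it can tend to zero.

\subsection{Local inequalities}

For each $t$, let $S=\bigcup_{i\in I}S_t^i$ be a decomposition into disjoint nonempty sets, the \emph{modes}. We call it \emph{fixed} if it does not depend on $t$. Let $\E_t^i$ denote expectation under $\mu_t(\,\cdot\,|S_t^i)$. At time $t$ we split a function as
\[
f=\bar f+\tilde f,\qquad \bar f:=\E_t^i[f]\ \text{ on }S_t^i,
\]
and we put $h_t:=\bar H_t$. We consider the following inequalities, for all $f:S\to\R$ and with finite nonnegative constants:
\begin{align}
\E_t[-\tilde H_t\tilde f^2]&\le\hat A_t\,\EE_t(f),\label{eq:A}\\
\sum_i\mu_t(S_t^i)\,\E_t^i[\tilde H_t\tilde f]^2&\le\hat B_t\,\EE_t(f),\label{eq:B}\\
\E_t[\tilde f^2]&\le C_t\,\EE_t(f).\label{eq:C}
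\end{align}
The first two are the hypotheses of \cite{EM} in the form in which they are used there. The third holds if the chain restricted to each mode has spectral gap at least $1/C_t$. Nothing is assumed about transitions between the modes.

Theorem~8 of \cite{EM} states that \eqref{eq:A}, \eqref{eq:B} and $M_t>\hat A_t/2$ imply
\begin{equation}\label{eq:EM}
\frac d{dt}\log\eps_t\le\frac{2\hat B_t}{2M_t-\hat A_t}(1+\eps_t)+(1+\sqrt{\eps_t})^2\max h_t^- .
\end{equation}
If $M_t\ge\hat A_t/2+\beta\hat B_t$ on $(0,\beta)$, it follows that for every $\delta>0$,
\begin{equation}\label{eq:EMcor}
\min(\eps_\beta,\delta)\le e^{1+\delta}\,G_\beta^{(1+\sqrt\delta)^2}\eps_0,\qquad
G_t:=\exp\int_0^t\max h_s^-\,ds .
\end{equation}

\section{Main results}

\subsection{Infinitesimal growth of the error}

We begin by sharpening \eqref{eq:EM} under the same hypotheses.

\begin{thm}\label{thm:diff}
Assume \eqref{eq:A} and \eqref{eq:B}. At every time $t>0$ with $M_t>\hat A_t/2$ and $\eps_t>0$,
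\begin{equation}\label{eq:diff}
\frac d{dt}\log\eps_t\le(1+\eps_t)\Big(\frac{\hat B_t}{2M_t-\hat A_t}+\max h_t^-\Big).
\end{equation}
\end{thm}

If the hypotheses hold at all times and the integrals exist, \eqref{eq:diff} gives
\[
\frac{\eps_t}{1+\eps_t}\le\frac{\eps_0}{1+\eps_0}\;G_t\,\exp\int_0^t\frac{\hat B_s}{2M_s-\hat A_s}\,ds .
\]
Equality holds in \eqref{eq:diff} for the example of Theorem~\ref{thm:opt}(ii) below. A bound that is uniform in time therefore calls for a different argument.

\subsection{Stability uniformly in time}

Consider a fixed decomposition into $k\ge2$ modes, and set
\begin{equation}\label{eq:xi}
w:=\min_i\mu_0(S^i),\qquad \xi:=\frac{\eps_0}{w(1+\eps_0)} .
\end{equation}
Then $\xi<1$ if and only if $\eps_0<w/(1-w)$. The following is our main result. At $\kappa=1/2$ we read $\kappa/(2\kappa-1)$ as $\infty$.

\begin{thm}\label{thm:main}
There is a universal increasing function $K:[0,1)\to[1,\infty)$, with $K(\xi)\to1$ as $\xi\to0$, for which the following holds. Assume \eqref{eq:C} and
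\begin{equation}\label{eq:kappa}
M_t\ge\kappa\,C_t\osc H_t\qquad\text{for all }t\ge0,
\end{equation}
with $\kappa\ge1/2$. If $\eps_0<w/(1-w)$, then
\begin{equation}\label{eq:main}
\sup_{t\ge0}\eps_t\le K(\xi)\,\min\Big\{\frac{\kappa}{2\kappa-1},\,164\,k\Big\}\,\frac{\eps_0}{w}.
\end{equation}
\end{thm}

\begin{rmk}
(i) The modes may become arbitrarily light and then recover, any number of times. By a shift of time, the theorem also bounds the effect of an error made at time $s$ in terms of $\min_i\mu_s(S^i)$.

(ii) The proof gives
\begin{equation}\label{eq:K}
K(\xi)^{-1/2}=\max\Big\{1-(16\xi)^{1/3},\ \frac{1-\xi}{4}\exp\Big(-\frac{1156}{(1-\xi)^2}\Big)\Big\}.
\end{equation}
We have not optimized this function, and we do not determine the true order of growth of the error as $\xi\uparrow1$. For numerical purposes, \eqref{eq:explicit} below is often more convenient.

(iii) The proof also gives $\sup_t\eps_t<\infty$, whatever the size of $\eps_0$, provided $\nu_0$ vanishes only on a set of $\mu_0$-measure less than $w$; see Lemma~\ref{lem:norm}.
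\end{rmk}

\subsection{Optimality}

By a \emph{$(\kappa,k,w)$-system} we mean a choice of $S,\mu_0,U_t,\LL_t,M_t$ and of a fixed decomposition into $k$ modes with smallest initial weight $w$, such that \eqref{eq:C} and \eqref{eq:kappa} hold. The worst amplification of small errors is
\[
\Gamma(\kappa,k,w):=\sup_{(\kappa,k,w)\text{-systems}}\ \limsup_{\nu_0\to\mu_0}\ \sup_{t\ge0}\frac{\eps_t}{\eps_0}.
\]

\begin{thm}\label{thm:opt}
Let $0<w\le1/2$.
\begin{enumerate}
\item[(i)] If $0\le\kappa<1/2$, there is a sequence of $(\kappa,2,w)$-systems and initial laws along which $\eps_0\to0$ and $\sup_t\eps_t\to\infty$.
\item[(ii)] For every $\kappa$ there are a $(\kappa,2,w)$-system and an initial law with $\eps_0=w/(1-w)$ and $\eps_t=e^t\eps_0$.
\item[(iii)] If $\kappa\ge1/2$, $k\ge3$ and $w\le1/k$, then
\[
\frac1{64}\min\Big\{\frac\kappa{2\kappa-1},k\Big\}\le w\,\Gamma(\kappa,k,w)\le\min\Big\{\frac\kappa{2\kappa-1},164\,k\Big\}.
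\]
\end{enumerate}
Moreover, for every $\kappa>1/2$,
\begin{equation}\label{eq:exact}
\sup_{k,w}\ w\,\Gamma(\kappa,k,w)=\frac{\kappa}{2\kappa-1}.
\end{equation}
\end{thm}

The examples for (i) and (ii) are exponential families. Those for (iii) and \eqref{eq:exact} use time-dependent potentials and transitions between the modes.

\subsection{Weighted inequalities and moving modes}

The constants $\hat A_t$ and $\hat B_t$ can be much smaller than the bounds obtained from $C_t$ and $\osc H_t$. The next theorem takes advantage of this, and it lets the decomposition vary with time. Let $w\in(0,1/2]$, and let $b_t\ge0$ be a continuous function such that
\begin{equation}\label{eq:wt}
\min_i\mu_t(S_t^i)\ge w_t:=w\exp\Big(-\int_0^tb_s\,ds\Big)\qquad\text{for all }t\ge0 .
\end{equation}
Define $\xi$ by the second formula in \eqref{eq:xi}.

\begin{thm}\label{thm:general}
Assume \eqref{eq:C} and \eqref{eq:wt}, and let $r>0$. Suppose that at each time $t$ either \eqref{eq:A} and \eqref{eq:B} hold and
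\begin{equation}\label{eq:fine}
M_t\ge\frac{\hat A_t}2+\sqrt{\hat B_tC_t/r}+\frac{1+r}{2r}\,C_t\,(b_t+\max h_t^-),
\end{equation}
or else
\begin{equation}\label{eq:rough}
M_t\ge\frac{1+r}{2r}\,C_t\,(b_t+\max H_t^-).
\end{equation}
Then, for all $t\ge0$,
\begin{equation}\label{eq:explicit}
\frac{\eps_t}{1+\eps_t}\le\frac{1+r}{w}\cdot\frac{\eps_0}{1+\eps_0}.
\end{equation}
If $\eps_0<w/(1-w)$, then also
\begin{equation}\label{eq:general}
\sup_{t\ge0}\eps_t\le K_r(\xi)\,\frac{1+r}{2w}\,\eps_0,
\end{equation}
where $K_r:[0,1)\to[1,\infty)$ depends only on $r$, and $K_r(\xi)\to1$ as $\xi\to0$.
\end{thm}

\begin{rmk}
For a fixed decomposition, \eqref{eq:wt} holds with $w=\min_i\mu_0(S^i)$ and $b_t=\max h_t$. With $r=1$ we obtain $\sup_t\eps_t\le K_1(\xi)\,\eps_0/w$ under the condition
\[
M_t\ge\hat A_t/2+\sqrt{\hat B_tC_t}+C_t\osc h_t .
\]
This should be compared with \eqref{eq:EMcor}. The examples proving \eqref{eq:exact} have $\hat A_t=\hat B_t=0$ and $h_t=H_t$. Hence, given the last coefficient in \eqref{eq:fine}, the constant $(1+r)/2$ in \eqref{eq:general} cannot be lowered.
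\end{rmk}

\subsection{Example 1: An energy landscape with several valleys}

We return to the model of \cite[Section 2.4]{EM}. The state space consists of a centre $S^0=\{0\}$ with paths $S^i=\{(i,j):1\le j\le d_i\}$ attached to it. The energy is $H(0)=0$, $H(i,j)=-j$. The measure $\mu_0$ is log-concave along each path, and $\LL_t$ generates the nearest neighbour Metropolis chain. Let $D=\max_id_i$, so that $\osc H=D$. By the proof of \cite[Theorem 12]{EM}, the chain restricted to $S^i$ has spectral gap at least $1/(2d_i^2)$, so \eqref{eq:C} holds with $C_t=2D^2$. Let $w$ be the smallest of the weights $\mu_0(S^0),\mu_0(S^1),\dots$. Theorem~\ref{thm:main} gives the following.

\begin{coroll}
Let $\eps_0<w/(1-w)$. If $M_t\ge D^3$ for all $t$, then $\sup_t\eps_t<\infty$. If $M_t\ge2D^3$ for all $t$, then $\sup_t\eps_t\le K(\xi)\,\eps_0/w$.
\end{coroll}

The condition in \cite{EM} is $M_t\ge D^3+\frac\beta2D^4$, and the bound there contains $G_\beta$. To see how large this factor can be, take two paths with $d_1=2$ and $d_2=3$, and give each of the three modes weight $1/3$. Let $\mu_0$ be uniform on $S^1$ and proportional to $\eta^j$ on $S^2$, where $0<\eta<1$. At time $s=\log(1/\eta)$ we have $\mu_s(S^2)\le6\eta$, whereas $\mu_t(S^2)\to1$ as $t\to\infty$. Hence $\sup_tG_t\ge1/(6\eta)$. Our bound does not depend on $\eta$.

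\subsection{Example 2: The Curie--Weiss model}

Let $N$ be odd, let $\mu_0$ be uniform on $\{-1,1\}^N$, and let $H(\sigma)=-(\sum_i\sigma_i)^2/(2N)$. We use the single-site Metropolis chain and take the two signs of the magnetization as modes. Both restricted chains have spectral gap at least $1/(9N^2)$ for all $t\ge0$; this is a result of Schweizer \cite{Sch0}, stated in \cite[Section 2.5]{EM}. Since $\osc H\le N/2$, $k=2$ and $w=1/2$, Theorem~\ref{thm:main} yields:

\begin{coroll}
Let $\eps_0<1$. If $M_t\ge\frac94N^3$ for all $t$, then $\sup_t\eps_t\le656\,K(\xi)\,\eps_0$. If $M_t\ge\frac92N^3$ for all $t$, then $\sup_t\eps_t\le2K(\xi)\,\eps_0$.
\end{coroll}

Theorem~14 of \cite{EM} requires $M_t\ge\frac94N^3+\frac98\beta N^4$. The total intensity $\int_0^\beta M_t\,dt$ needed to reach inverse temperature $\beta$ thus drops from order $\beta^2N^4$ to order $\beta N^3$.

\subsection{Extensions}

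Overlapping modes, as in \cite{LS}, can be treated in the same way. Let $(p_t^i)_{i\in I}$ be nonnegative functions with sum one. Define $\E_t^i$ by the normalization of $p_t^i\mu_t$, and replace $\mu_t(S_t^i)$ by $\E_t[p_t^i]$. Regard $\bar f$ and $\tilde f$ as functions on $S\times I$, equipped with the measure $p_t^i(x)\mu_t(x)$. With this reading the proofs of Theorems~\ref{thm:diff} and~\ref{thm:general} are unchanged. So is that of Theorem~\ref{thm:main}, if the functions $p^i$ do not depend on $t$.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:diff}}

Since $H_t=\tilde H_t+h_t$ and $\E_t[\tilde H_t\bar f^2]=0$, we have
\[
-\E_t[H_tf^2]=-\E_t[\tilde H_t\tilde f^2]-2\E_t[\bar f\tilde H_t\tilde f]-\E_t[h_tf^2].
\]
By \eqref{eq:A}, \eqref{eq:B} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:form}
-\E_t[H_tf^2]\le\hat A_t\EE_t(f)+2\big(\hat B_t\,\EE_t(f)\,\E_t[\bar f^2]\big)^{1/2}+\max h_t^-\,\E_t[f^2].
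\end{equation}
Fix $t$, let $c$ attain the minimum in \eqref{eq:ratio}, and put $v_s=cu_s-1$. Then $\E_s[v_s^2]\ge\eps_s/(1+\eps_s)$ for all $s$, with equality at $s=t$. The two sides therefore have the same derivative at $t$. As $v_s$ solves the equation in \eqref{eq:heat},
\[
\frac d{dt}\frac{\eps_t}{1+\eps_t}=-2M_t\EE_t(v_t)-\E_t[H_tv_t^2]
\le\Big(\frac{\hat B_t}{2M_t-\hat A_t}+\max h_t^-\Big)\E_t[v_t^2].
\]
In the last step we used \eqref{eq:form} and $\E_t[\bar v_t^2]\le\E_t[v_t^2]$, and maximized over the value of $\EE_t(v_t)$. Dividing by $\E_t[v_t^2]=\eps_t/(1+\eps_t)$ gives \eqref{eq:diff}. \qed

\subsection{Proof of Theorem \ref{thm:general}}\label{sec:general}

We rescale by the function $w_s$ from \eqref{eq:wt}:
\[
m_s:=\mu_s/w_s,\qquad \DD_s:=\EE_s/w_s,\qquad V_s:=\partial_s\log m_s=b_s-H_s .
\]
Every mode then has mass $m_s(S_s^i)\ge1$. We often omit the time index, and write $m(f;E)=m(f1_E)$. Put $(A,B,\omega)=(\hat A,\hat B,b+\max h^-)$ at the times when \eqref{eq:fine} is used, and $(A,B,\omega)=(0,0,b+\max H^-)$ at the times when \eqref{eq:rough} is used. By \eqref{eq:form} and \eqref{eq:C}, in both cases
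\begin{gather}
m(Vf^2)\le A\DD(f)+2\big(B\,\DD(f)\,m(\bar f^2)\big)^{1/2}+\omega\,m(f^2),\label{eq:star}\\
m(\tilde f^2)\le C\DD(f),\label{eq:Cm}\\
2M\ge A+2\sqrt{BC/r}+(1+1/r)\,C\omega.\label{eq:M}
\end{gather}

Fix $t$ and a function $f$. Let $(q_s)_{0\le s\le t}$ solve the backward equation
\begin{equation}\label{eq:back}
-\partial_sq_s=M_s\LL_sq_s+V_sq_s,\qquad q_t=w_tf .
\end{equation}
This linear equation preserves positivity, since $\LL_s$ has nonnegative off-diagonal entries. By symmetry of $\LL_s$, the quantity $m_s(q_sv_s)$ is constant whenever $\partial_sv_s=M_s\LL_sv_s$. Hence
\begin{equation}\label{eq:dual}
\E_t[fv_t]=m_0(q_0v_0),\qquad\text{and in particular}\qquad m_s(q_s)=\E_t[f].
\end{equation}
For every $C^1$ function $\phi$ on the range of $q$, differentiation gives
\begin{equation}\label{eq:phi}
-\frac d{ds}m(\phi(q))=-M\DD(q,\phi'(q))+m\big(V(q\phi'(q)-\phi(q))\big).
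\end{equation}
We shall repeatedly use the following barrier principle. If $X\in C^1([0,t])$, $X_t\le c$, and $-X_s'\le0$ whenever $X_s>c$, then $X\le c$ on $[0,t]$. It requires no regularity in time of the decomposition or of the constants.

\begin{lemma}\label{lem:L2}
If $\E_t[f^2]\le1$, then $m_s(q_s^2)\le1+r$ for all $s\le t$. If also $\E_t[f]=0$, then $m_s(q_s^2)\le(1+r)/2$.
\end{lemma}

\begin{proof}
Set $\sigma=1$ in the first case and $\sigma=1/2$ in the second. By positivity and \eqref{eq:dual}, $m(q^\pm)\le\E_t[f^\pm]$. Since all modes have mass at least one,
\[
m(\bar q^2)=\sum_i\frac{m(q;S^i)^2}{m(S^i)}\le m(q^+)^2+m(q^-)^2\le\E_t[f^+]^2+\E_t[f^-]^2\le\sigma .
\]
Let $X=m(q^2)$. Then $X_t\le w_t\le\sigma$. Suppose that $X_s>(1+r)\sigma$. Then $m(\tilde q^2)=X-m(\bar q^2)\ge r\,m(\bar q^2)$, so \eqref{eq:Cm} gives
\[
m(\bar q^2)\le C\DD(q)/r,\qquad X\le(1+1/r)\,C\DD(q).
\]
Now \eqref{eq:star} and \eqref{eq:M} yield $m(Vq^2)\le2M\DD(q)$. By \eqref{eq:phi}, this says that $-X_s'\le0$. The barrier principle finishes the proof.
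\end{proof}

Apply \eqref{eq:dual} to $v_s=u_s-1$ and take the supremum over centred $f$ with $\E_t[f^2]\le1$. Since $m_0(v_0^2)=\eps_0/w$, we obtain
\begin{equation}\label{eq:var}
\var_t(u_t)\le\frac{1+r}{2w}\,\eps_0 .
\end{equation}
Next apply it to $v_s=u_s/(1+\eps_0)-1$, for which
\begin{equation}\label{eq:v0}
m_0(v_0^2)=\xi,
\end{equation}
and take the supremum over all $f$ with $\E_t[f^2]\le1$. This gives $\E_t[v_t^2]\le(1+r)\xi$, and \eqref{eq:explicit} follows from \eqref{eq:ratio}.

The bound \eqref{eq:explicit} is void once $\xi\ge1/(1+r)$. To reach all $\xi<1$, we bound the denominator in \eqref{eq:ratio} from below. The next lemma uses a weaker condition than \eqref{eq:M}, so that it also applies at the endpoint $\kappa=1/2$.

\begin{lemma}\label{lem:norm}
Assume \eqref{eq:star}, \eqref{eq:Cm} and
\begin{equation}\label{eq:Mweak}
M\ge A/2+\sqrt{BC/r}+C\omega/2
\end{equation}
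on $[0,t]$. Let $q$ solve \eqref{eq:back} with $f\equiv1$, and suppose that $m_s(q_s^{3/2})\le R$ on $[0,t]$, where $R\ge1$. Put $a=4R\max(1,r)^{1/2}$.
\begin{enumerate}
\item[(i)] If $\eta>0$, $0<\theta<1$ and $\mu_0(g_0<\eta)\le\theta w$, then
\[
\E_t[u_t]\ge\eta\exp\big(-(a+1)^2/(1-\theta)^2\big).
\]
\item[(ii)] If $\xi<1$, then
\[
\E_t[u_t]\ge\max\Big\{1-(R^2\xi)^{1/3},\ \frac{1-\xi}4\exp\Big(-\frac{4(a+1)^2}{(1-\xi)^2}\Big)\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $q\ge0$ and $m(q)=1$. Let $L=(a+1)^2/(1-\theta)^2$, and define $\delta>0$ by $L=\log(1+1/(2\delta))$. Set
\[
\ell=\log(1+q/\delta),\qquad F=m(\ell).
\]
We claim that
\begin{equation}\label{eq:claim}
F_s\ge L-a\sqrt L\qquad\text{for all }s\in[0,t].
\end{equation}
At the final time, concavity gives $F_t=w_t^{-1}\log(1+w_t/\delta)\ge\log(1+1/\delta)\ge L$. By the barrier principle applied to $-F$, it suffices to prove that $-F_s'\ge0$ whenever $F_s<L-a\sqrt L$. Fix such an $s$.

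We first show that $\ell$ fluctuates strongly inside the modes. Let $E=\{q\ge1/2\}$. Off $E$ we have $\ell\ge2Lq$ by concavity, so $m(q;E^c)\le F/(2L)\le1/2$. H\"older's inequality gives $1/2\le m(q;E)\le R^{2/3}m(E)^{1/3}$, that is, $m(E)\ge1/(8R^2)$. On $E$ we have $\ell\ge L$. On the other hand, $\bar\ell\le F$ everywhere, because $\ell\ge0$ and every mode has mass at least one. Therefore
\begin{equation}\label{eq:fluct}
C\DD(\ell)\ge m(\tilde\ell^2)\ge\frac{(L-F)^2}{8R^2}\ge2\max(1,r)\,F .
\end{equation}

Next let $\Phi(y)=(y-1+e^{-y})^{1/2}$ for $y\ge0$, and let $\varphi=\Phi(\ell)$. Then
\[
\varphi^2=\ell-\frac q{q+\delta}\le\ell .
\]
Comparing derivatives shows that $(1-e^{-y})^2\le2(y-1+e^{-y})$. Thus $(\Phi')^2\le1/2$, and $\DD(\varphi)\le\DD(\ell)/2$. The inequality $(y-z)^2/(yz)\ge(\log y-\log z)^2$ gives $-\DD(q,(q+\delta)^{-1})\ge\DD(\ell)$. By \eqref{eq:phi} and \eqref{eq:star},
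\begin{align*}
-F'&\ge M\DD(\ell)-m(V\varphi^2)\\
&\ge(M-A/2)\,\DD(\ell)-\big(2B\,\DD(\ell)F\big)^{1/2}-\omega F\\
&\ge\big(M-A/2-\sqrt{BC/r}-C\omega/2\big)\DD(\ell)\ \ge\ 0,
\end{align*}
where the last line uses \eqref{eq:fluct} and \eqref{eq:Mweak}. This proves \eqref{eq:claim}.

Now work at time $0$, and let $Z=\{g_0<\eta\}$, so that $m(Z)\le\theta$. The function $y\mapsto y\log(1+1/(y\delta))$ is increasing. Hence, by Jensen's inequality,
\[
m(\ell;Z)\le\theta\log\Big(1+\frac1{\theta\delta}\Big)\le\theta\log\frac{2e^L}\theta\le\theta L+1 .
\]
Since $\ell\le q/\delta$, the claim implies
\[
m(q;Z^c)\ge\delta\big((1-\theta)L-a\sqrt L-1\big)=\delta(\sqrt L-1)\ge e^{-L},
\]
as $\delta\ge e^{-L}/2$ and $\sqrt L\ge5$. Finally, $\E_t[u_t]=m_0(q_0g_0)\ge\eta\,m_0(q_0;Z^c)$ by \eqref{eq:dual}.

(ii) Let $v_0$ be as in \eqref{eq:v0}. Since $(1-g_0)^+\le\min(1,|v_0|)$, H\"older's inequality gives
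\[
\E_t[u_t]\ge1-m_0\big(q_0(1-g_0)^+\big)\ge1-R^{2/3}\xi^{1/3}.
\]
For the other bound take $\eta=(1-\xi)/4$. On $\{g_0<\eta\}$ we have $|v_0|\ge1-\eta$, and therefore
\[
m_0(g_0<\eta)\le\frac{\xi}{(1-\eta)^2}\le\frac{2\xi}{1+\xi}\le\frac{1+\xi}2 .
\]
Apply (i) with $\theta=(1+\xi)/2$.
\end{proof}

Condition \eqref{eq:M} implies \eqref{eq:Mweak}. For $f\equiv1$, Lemma~\ref{lem:L2} gives
\[
m(q^{3/2})\le m(q)^{1/2}m(q^2)^{1/2}\le\sqrt{1+r}.
\]
Lemma~\ref{lem:norm}(ii) thus applies with $R=\sqrt{1+r}$. Together with \eqref{eq:var} and \eqref{eq:ratio} it proves \eqref{eq:general}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

We keep the notation of Section~\ref{sec:general} and choose $b_s=\max H_s$. Then \eqref{eq:wt} holds, and so does \eqref{eq:star} with $A=B=0$ and $\omega=\osc H_s$. Moreover, $0\le V\le\omega$. The masses $W_s^i:=m_s(S^i)\ge1$ are nondecreasing, with derivative $m(V;S^i)$. Since $\kappa\ge1/2$, we have for all functions $\psi$
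\begin{equation}\label{eq:half}
2M\DD(\psi)\ge\omega\,m(\tilde\psi^2)\ge m(V\tilde\psi^2).
\end{equation}

Let $q$ solve \eqref{eq:back} with $f\ge0$ and $\E_t[f^2]\le1$. Then $m(q)\le1$, so
\begin{equation}\label{eq:qbar}
\bar q\le1/W^i\le1\qquad\text{on }S^i .
\end{equation}
Put $X=m(q^2)$, $Y=m(q^{3/2})$ and $\psi=q^{3/4}$. Note that $X_t\le1$ and $Y_t\le1$, and that $\bar\psi^2\le\bar q^{3/2}$ by Jensen's inequality. The Cauchy--Schwarz inequality applied to $\int_z^y\tau^{-1/4}d\tau$ gives the Stroock--Varopoulos inequality
\[
(y-z)(y^{1/2}-z^{1/2})\ge\tfrac89(y^{3/4}-z^{3/4})^2 .
\]
Hence \eqref{eq:phi} implies
\begin{equation}\label{eq:Y}
-Y'\le-\tfrac43M\DD(\psi)+\tfrac12m(V\psi^2).
\end{equation}

\smallskip
\emph{Step 1: The normalizing constant.} By \eqref{eq:qbar}, $m(\bar\psi^2)\le m(\bar q)\le1$. Thus \eqref{eq:half} and \eqref{eq:Y} give
\[
-Y'\le-\tfrac23\omega(Y-1)+\tfrac12\omega Y=\tfrac16\omega(4-Y),
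\]
and $Y\le4$ by the barrier principle. We may therefore apply Lemma~\ref{lem:norm}(ii) with $R=4$ and $r=1$. It gives $\E_t[u_t]\ge K(\xi)^{-1/2}$, with $K$ as in \eqref{eq:K}.

\smallskip
\emph{Step 2: The variance for $\kappa>1/2$.} For $r=1/(2\kappa-1)$, condition \eqref{eq:kappa} coincides with \eqref{eq:rough}. So \eqref{eq:var} yields
\[
\var_t(u_t)\le\frac\kappa{2\kappa-1}\cdot\frac{\eps_0}w .
\]

\smallskip
\emph{Step 3: The variance for $\kappa\ge1/2$.} At the endpoint, $X$ has no dissipation to spare, but $Y$ still has. We therefore use a combination of the two. By \eqref{eq:phi} and \eqref{eq:half},
\[
-X'\le m\big(V(q^2-\tilde q^2)\big)\le2m(V\bar qq)\le\tfrac43m(Vq^{3/2})+\tfrac23m(V\bar q^{3/2}).
\]
The last step uses Young's inequality and $\bar q^3\le\bar q^{3/2}$. Inserting \eqref{eq:half} and the elementary bound $\tilde\psi^2\ge\frac67\psi^2-6\bar\psi^2$ into \eqref{eq:Y}, we also get
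\[
-Y'\le-\tfrac1{14}m(Vq^{3/2})+4m(V\bar q^{3/2}).
\]
Since $19/14>4/3$, these two inequalities and \eqref{eq:qbar} give
\[
-(X+19Y)'\le77\,m(V\bar q^{3/2})\le77\sum_i(W^i)^{-3/2}\,\frac{dW^i}{ds}.
\]
Integration over $[0,t]$ yields
\[
X_0\le20+154\sum_i(W_0^i)^{-1/2}\le164\,k .
\]
By positivity of \eqref{eq:back}, the same bound holds for signed $f$ with $\E_t[f^2]\le1$. As in the derivation of \eqref{eq:var}, we conclude that $\var_t(u_t)\le164\,k\,\eps_0/w$.

The three steps and \eqref{eq:ratio} prove \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{thm:opt}}

The examples are built from the generator $\LL^0f=\bar f-f$, which resamples a point within its mode. It is reversible and satisfies \eqref{eq:C} with $C_t=1$.

\smallskip
\emph{Part (i).} Let $S^1=\{1,2\}$, $S^2=\{3\}$ and $\mu_0=(\eta,w-\eta,1-w)$, with $0<\eta<w/2$. Take $U_t=-1_{\{1\}}$, $\LL_t=\LL^0$ and $M_t=\kappa$. Fix $\gamma\in(\kappa,1/2)$ and put $d=\eta^{-\gamma}$. The first formula in \eqref{eq:ratio} is invariant under scaling of $u$, so we may start \eqref{eq:heat} from $u_0=1+d\,1_{\{1\}}$. Then $\eps_0\le\eta d^2\to0$ as $\eta\to0$. Furthermore,
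\[
u_t(3)=1,\qquad u_t(1)-u_t(2)=de^{-\kappa t},\qquad
0\le\partial_tu_t(2)\le\frac{2\kappa}w\,\eta d\,e^{(1-\kappa)t}.
\]
Choose $t$ such that $\eta de^{(1-\kappa)t}=1$, and set $y=de^{-\kappa t}=(d\eta^\kappa)^{1/(1-\kappa)}$. Then $y\to\infty$ as $\eta\to0$, and
\[
u_t(2)\le1+2/w,\qquad 1/(y+1)\le\mu_t(1)\le1/y .
\]
Hence $\E_t[u_t]\le2+2/w$, while $\E_t[u_t^2]\ge y^2/(y+1)$. It follows that $\eps_t\to\infty$.

\smallskip
\emph{Part (ii).} Let $S=\{1,2\}$, with singletons as modes. Take $\mu_0=(w,1-w)$, $U_t=-1_{\{1\}}$, $\LL_t=0$ and $M_t=1+\kappa$. If $\nu_0$ is the point mass at $2$, then $\nu_t=\nu_0$ and $\eps_t=\mu_t(1)/\mu_t(2)=e^tw/(1-w)$.

\smallskip
\emph{Part (iii) and \eqref{eq:exact}.} The upper bounds follow from Theorem~\ref{thm:main}. For the lower bounds we pass the error along a chain of light modes, each of which grows a little while it carries the error. If $g_0=1+cv_0$ with $\E_0[v_0]=0$, and $\partial_tv_t=M_t\LL_tv_t$, then
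\[
\eps_t/\eps_0\longrightarrow\var_t(v_t)/\var_0(v_0)\qquad\text{as }c\to0 .
\]
It suffices to make this last ratio large.

\smallskip
\emph{Step 1: An idealized scheme.} Fix integers $J,l\ge1$ with $2J<k$. Put $z=1+1/l$ and $n_j=l^{J-j}(l+1)^{j-1}$ for $1\le j\le J$, so that $n_j=zn_{j-1}$. Take $2J$ modes
\[
S^{\pm j}=\{(\pm j,\alpha):1\le\alpha\le n_j\},
\]
each of weight $w$ and with uniform conditional law. The other $k-2J$ modes are singletons that share the remaining mass equally. Their weights are at least $w$, since $kw\le1$. For $j=J,J-1,\dots,2$, perform the following two operations.
\begin{enumerate}
\item[(a)] For a time $\log z$, let $U=-1$ on $S^j\cup S^{-j}$ and $U=0$ elsewhere, with $\LL=\LL^0$ and $M=\kappa$. This maps $v$ to $\bar v+z^{-\kappa}\tilde v$. Afterwards the points of $S^{\pm j}$ have the same mass as those of $S^{\pm(j-1)}$.
\item[(b)] Exchange the values of $v$ at $(\pm j,\alpha)$ and $(\pm(j-1),\alpha)$, for all $\alpha\le n_{j-1}$.
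\end{enumerate}
Finally, run the dynamics in (a) with $j=1$ for a long time. Then $\mu_t(S^1\cup S^{-1})$ approaches one, while the means of $v$ on $S^1$ and $S^{-1}$ do not change.

Let $\pi_j$ be the uniform law on $\{1,\dots,n_j\}$, and define
\[
\rho_1=\pi_1,\qquad\rho_j=z^{-\kappa}\rho_{j-1}+(1-z^{-\kappa})\pi_j .
\]
The $\rho_{j-1}$-average of $v$ on $S^{j-1}$ after the operations with index $j$ equals the $\rho_j$-average of $v$ on $S^j$ before them. Hence the final mean of $v$ on $S^{\pm1}$ is $\sum_\alpha\rho_J(\alpha)v_0(\pm J,\alpha)$. The numbers $P_j:=n_j\sum_\alpha\rho_j(\alpha)^2$ satisfy $P_1=1$ and $P_j-1=z^{-2\kappa}(zP_{j-1}-1)$. Therefore
\begin{equation}\label{eq:P}
P_J=1+z^{-2\kappa}(z-1)\sum_{i=0}^{J-2}z^{-(2\kappa-1)i}.
\end{equation}
Choose $v_0(\pm J,\alpha)=\pm n_J\rho_J(\alpha)$, and $v_0=0$ elsewhere. Then $\var_0(v_0)=2wP_J$. By symmetry $\E_t[v_t]=0$, and the final means on $S^{\pm1}$ are $\pm P_J$. So at the final time
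\[
\frac{\var_t(v_t)}{\var_0(v_0)}\ge\mu_t(S^1\cup S^{-1})\,\frac{P_J}{2w}.
\]

\smallskip
\emph{Step 2: Realization by reversible dynamics.} We approximate the exchanges in (b) by the protocol of \cite{COK}. Replace $S$ by $S\times\{1,\dots,n\}$, with the uniform law on the second factor, and lift the modes and functions accordingly. Let $x,x'\in S$ have equal mass. Run through the pairs $(\alpha,\beta)\in\{1,\dots,n\}^2$ in lexicographic order. At each step, replace the values at $(x,\alpha)$ and $(x',\beta)$ by their mean $p(\alpha,\beta)$.

Suppose that the initial values are $1$ over $x$ and $0$ over $x'$. Then
\[
p(\alpha,\beta)=\tfrac12\big(p(\alpha,\beta-1)+p(\alpha-1,\beta)\big),\qquad p(\alpha,0)=1,\quad p(0,\beta)=0 .
\]
Thus $p(\alpha,\beta)$ is the probability that a fair coin shows $\beta$ heads before it shows $\alpha$ tails. The final value at $(x,\alpha)$ is $p(\alpha,n)$. By the law of large numbers it tends to zero as $n\to\infty$, uniformly in $\alpha\le\theta n$, for each $\theta<1$. All values stay in $[0,1]$, and their sum is conserved. Hence the result converges in $L^2$ to the function with the two values exchanged. By linearity the same holds for every lifted function.

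All operations in the scheme are bounded between the relevant spaces $L^2(\mu_s)$, uniformly in $n$. Indeed, each is a contraction for one of these measures, and their mutual densities are bounded independently of $n$. So the final variance converges to that of Step~1.

It remains to realize a single averaging step. Use a time interval on which $U_t=0$ and $\LL_t=\LL^0+\gamma_t\LL'$, where $\gamma_t\ge0$ and $\LL'$ jumps between the two points at rate one. This generator is reversible, since the points have equal mass. Condition \eqref{eq:C} holds with $C_t=1$, and \eqref{eq:kappa} holds because $H_t=0$. As $\int M_t\,dt\to0$ and $\int M_t\gamma_t\,dt\to\infty$, the evolution over this interval converges to the averaging. The coefficients can be made continuous by taking $U_t$, $M_t$ and $\gamma_t$, on each interval, proportional to a continuous nonnegative function that vanishes at the endpoints. In (a) this is only a change of time, and it preserves \eqref{eq:kappa}. We have thus shown that
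\begin{equation}\label{eq:lower}
w\,\Gamma(\kappa,k,w)\ge P_J/2 .
\end{equation}

\smallskip
\emph{Step 3: Choice of the parameters.} Take $z=2$ and $J=\lfloor(k-1)/2\rfloor\ge k/4$. If $\kappa\ge1$, then $P_J\ge1\ge\kappa/(2\kappa-1)$. If $1/2\le\kappa\le1$, then \eqref{eq:P} gives
\[
P_J\ge\frac14\sum_{i=0}^{J-1}2^{-(2\kappa-1)i}\ge\frac18\min\Big\{\frac1{2\kappa-1},J\Big\}\ge\frac1{32}\min\Big\{\frac\kappa{2\kappa-1},k\Big\}.
\]
With \eqref{eq:lower} this proves (iii). For $\kappa>1/2$, take $k=2J+1$ and $w=1/k$ in \eqref{eq:lower}. Let first $J\to\infty$ and then $z\downarrow1$. By \eqref{eq:P}, $P_J/2$ tends to $\frac12\big(1+\frac1{2\kappa-1}\big)=\frac\kappa{2\kappa-1}$. This proves \eqref{eq:exact}. \qed

\begin{thebibliography}{99}

\bibitem{AIJSW}
A.~Agarwal, G.~Iyer, A.~Jameson, S.~Son, and W.~Wimmer, \emph{Convergence of Langevin AIS for multimodal distributions}, arXiv:2604.17526, 2026.

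\bibitem{COK}
J.~Czartowski, A.~de Oliveira Junior, and K.~Korzekwa, \emph{Thermal recall: Memory-assisted Markovian thermal processes}, arXiv:2303.12840, 2023.

\bibitem{DMDJ}
P.~Del Moral, A.~Doucet, and A.~Jasra, \emph{Sequential Monte Carlo samplers}, J. R. Statist. Soc. B \textbf{68} (2006), 411--436.

\bibitem{EM}
A.~Eberle and C.~Marinelli, \emph{Convergence of sequential Markov chain Monte Carlo methods: I. Nonlinear flow of probability measures}, arXiv:math/0612074, 2006. See also \emph{Stability of sequential Markov chain Monte Carlo methods}, ESAIM Proc. \textbf{19} (2007), 22--31. Theorem and section numbers refer to the arXiv paper.

\bibitem{EM2}
A.~Eberle and C.~Marinelli, \emph{$L^p$ estimates for Feynman--Kac propagators with time-dependent reference measures}, J. Math. Anal. Appl. \textbf{365} (2010), 120--134.

\bibitem{EM3}
A.~Eberle and C.~Marinelli, \emph{Quantitative approximations of evolving probability measures and sequential Markov chain Monte Carlo methods}, Probab. Theory Related Fields \textbf{155} (2013), 665--701.

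\bibitem{HIS}
R.~Han, G.~Iyer, and D.~Slep\v cev, \emph{Time-complexity of sampling from a multimodal distribution using sequential Monte Carlo}, arXiv:2508.02763, 2025.

\bibitem{LS}
H.~Lee and M.~Santana-Gijzen, \emph{Convergence bounds for sequential Monte Carlo on multimodal distributions using soft decomposition}, arXiv:2405.19553, 2024.

\bibitem{MS}
J.~Mathews and S.~C. Schmidler, \emph{Finite sample complexity of sequential Monte Carlo estimators on multimodal target distributions}, Ann. Appl. Probab. \textbf{34} (2024).

\bibitem{Mo}
J.~Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. \textbf{17} (1964), 101--134.

\bibitem{Mou}
N.~Moumeni, \emph{Quantitative merging for time-inhomogeneous Markov chains in non-decreasing environments via functional inequalities}, arXiv:2404.11432, 2024.

\bibitem{PJT}
D.~Paulin, A.~Jasra, and A.~Thiery, \emph{Error bounds for sequential Monte Carlo samplers for multimodal distributions}, Bernoulli \textbf{25} (2019), 310--340.

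\bibitem{Sch0}
N.~Schweizer, Diploma thesis, Universit\"at Bonn, 2006.

\bibitem{Sch}
N.~Schweizer, \emph{Non-asymptotic error bounds for sequential MCMC methods in multimodal settings}, arXiv:1205.6733, 2012.

\end{thebibliography}

\end{document}
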